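# Short proofs of the Solomon–Weiss theorems on Danzer sets and dense forests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solomon and Weiss proved that no finite union of cut-and-project sets is a Danzer set, that Danzer sets of growth $T^d\log T$ exist, and that uniformly discrete dense forests exist in every dimension. Their proofs use, respectively, dynamics on products of spaces of grids, VC theory, and Ratner's theorem. We prove each result in about a page or less, from Minkowski's convex body theorem and averaging. We also make the first result quantitative, and we remove all hypotheses on the growth function from their equivalence between Danzer's problem and its finite version.

## 1. Introduction

Fix $d\ge2$, and let $B$ be the closed Euclidean unit ball in $\mathbb R^d$. A set $Y\subset\mathbb R^d$

- is a *Danzer set* if it meets every convex set of volume $1$;
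- has *growth* $g$ if $\#(Y\cap TB)=O(g(T))$ as $T\to\infty$;
- is a *dense forest* if for every $\varepsilon>0$ there is $T$ such that every segment of length $T$ passes within $\varepsilon$ of $Y$;
- is *uniformly discrete* if the distances between its distinct points are bounded away from $0$.

A *cut-and-project set* is a set
$$\Lambda=\{x\in\mathbb R^d:\ (x,w)\in z+L\ \text{ for some } w\in W\},$$
where $L$ is a lattice in $\mathbb R^d\times\mathbb R^k$, $z\in\mathbb R^{d+k}$, and $W\subset\mathbb R^k$ is bounded. Nothing else is assumed about $L$ or $W$. We allow $k=0$, which gives translated lattices. A *box* is a rectangular parallelepiped in any orientation.

The paper [SW] has several principal theorems. We prove all of them in full, except the one on substitution tilings, which is treated there by a short direct argument.

**Theorem A** ([SW, Theorem 1.2]). *A finite union of cut-and-project sets misses ellipsoids of arbitrarily large volume. In particular it is not a Danzer set.*

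**Theorem B** ([SW, Theorem 1.6]). *There is a Danzer set of growth $T^d\log T$.*

**Theorem C** ([SW, Theorem 1.4 and Corollary 1.5], there for $g$ of polynomial growth). *For any positive function $g$, the following are equivalent.*

1. *There is a Danzer set of growth $g$.*
2. *For each $\varepsilon>0$ some $N_\varepsilon\subset[0,1]^d$ meets every box of volume $\varepsilon$ in $[0,1]^d$, and $\#N_\varepsilon=O(g(\varepsilon^{-1/d}))$ as $\varepsilon\to0$.*
3. *There is a Danzer set of growth $g$ contained in $\mathbb Q^d$.*

**Theorem D** ([SW, Theorem 1.3]).

*(a) There is a uniformly discrete dense forest in $\mathbb R^d$.*

*(b) Let $\mathbb R^d$ act continuously and completely uniquely ergodically on a compact metric space $X$. For any cross-section $\mathcal S$ and any $x_0\in X$, the set $\mathcal D=\{u:u.x_0\in\mathcal S\}$ is a uniformly discrete dense forest.*

The terms in (b) are recalled in Section 5.

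### Previous proofs, and what is new

**Theorem A.** Bambah and Woods [BW] proved the case of translated lattices. The only proof of the general case that I know is the one in [SW], which already includes a simplification due to Strömbergsson. It first reduces to $d=2$ and to irreducible lattices. It then proves simultaneous divergence, and translation invariance of orbit closures, in a product of spaces of grids.

Adiceam, Solomon and Weiss [ASW, Theorem 1.1] later used Minkowski's theorem to find an infinite empty slab for a *single* cut-and-project set. This conclusion fails for finite unions, which can be dense forests [ASW, Theorem 1.2].

Our proof uses no reductions and no dynamics. We flatten an ellipsoid $E$ once for each set $\Lambda_i$, so that every $\Lambda_i+E$ has small density, and translate it only at the end. Two ingredients have precedents. Characters that are almost constant on a cut-and-project set go back to Meyer [Me] and underlie the argument of [ASW]. The flattening step is polar to the stretching step used by Solan, Solomon and Weiss [SSW, §3.2] for a question of Gowers. Our argument also gives holes of polynomial size (Remark 2).

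**Theorems B and C.** Theorem B improved the bound $T^d\log^{d-1}T$ of [BW], and to my knowledge it is still the best known; see the survey [Ad]. The known proof first constructs nets in a cube, using John's theorem and the $\varepsilon$-net theorem of Haussler and Welzl [HW]; see also [HJ]. In [SW] the required case of the $\varepsilon$-net theorem is proved by discretization, a VC-dimension estimate and the Sauer–Shelah lemma. The nets are then glued by analysing how a box crosses dyadic layers.

We replace the first step by one application of Fubini's theorem to the set of empty simplices, and the second by one homothety. The principle that a single failure forces a set of failures of large measure is familiar from Rogers's work on coverings [Ro].

**Theorem D.** In [SW], part (a) is deduced from (b) using Ratner's theorem and special arithmetic lattices. Alon [Al] and [ASW] gave planar constructions that avoid Ratner's theorem, and [ASW] remarks that Alon's adapts to higher dimensions. Those papers also bound $T$ in terms of $\varepsilon$, which we do not attempt. Our construction uses the Chinese remainder theorem and is the same in every dimension.

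No result from these papers is used below. We use **Minkowski's theorem**: a convex set in $\mathbb R^n$ that is symmetric about $0$ and has volume greater than $2^n$ times the covolume of a lattice contains a nonzero point of that lattice.

## 2. Cut-and-project sets: proof of Theorem A

Write $\|t\|$ for the distance from $t\in\mathbb R$ to $\mathbb Z$. A *centred ellipsoid* is a set $AB$ with $A\in\mathrm{GL}_d(\mathbb R)$.

**Lemma 1.** *Let $\Lambda$ be a cut-and-project set and let $0<\varepsilon<1$. There is $c>0$ with the following property. Every centred ellipsoid $E$ of volume $V\ge1$ contains a centred ellipsoid $E'$ of volume $cV^{1-1/d}$ such that, for some $\xi\in\mathbb R^d\setminus\{0\}$ and $a\in\mathbb R$,*
$$\|\xi\cdot y-a\|\le2\varepsilon\qquad\text{for all }y\in\Lambda+E'.$$

*Proof.* Let $L^*=\{u:u\cdot L\subset\mathbb Z\}$ be the dual lattice. Choose $\delta>0$ so small that $\delta|w|\le\varepsilon$ for all $w\in W$ and every nonzero vector of $L^*$ has length at least $2\delta$.

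Write $E=AB$ and put $M=CV^{1/d}$, where $C\ge1$ is a constant. The symmetric convex set
$$\{(\xi,\eta)\in\mathbb R^d\times\mathbb R^k:\ |A^{\mathsf T}\xi|\le M,\ |\eta|\le\delta\}$$
has volume $C^d\delta^k$ times a positive constant depending only on $d$ and $k$. So we can fix $C$, independently of $E$, such that by Minkowski's theorem this set contains a nonzero $(\xi,\eta)\in L^*$. The choice of $\delta$ gives $|\xi|\ge\delta$.

Put $a=(\xi,\eta)\cdot z$. If $x\in\Lambda$, then $\xi\cdot x+\eta\cdot w\in a+\mathbb Z$ for some $w\in W$. Hence
$$\|\xi\cdot x-a\|\le\varepsilon\qquad(x\in\Lambda).\tag{1}$$

Let $S$ be the symmetric linear map that multiplies $A^{\mathsf T}\xi$ by $\varepsilon/M<1$ and fixes its orthogonal complement. Then $E'=ASB$ lies in $E$ and has volume $(\varepsilon/C)V^{1-1/d}$. For $u\in B$,
$$|\xi\cdot ASu|\le|SA^{\mathsf T}\xi|\le\varepsilon.\tag{2}$$
Adding (1) and (2) proves the lemma. ∎

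*Proof of Theorem A.* Let $\Lambda=\Lambda_1\cup\dots\cup\Lambda_r$ be a union of cut-and-project sets, and put $\varepsilon=1/(8r)$. Starting from a large ball $E_0=RB$, apply Lemma 1 to $\Lambda_1,\dots,\Lambda_r$ in turn. This gives centred ellipsoids $E_0\supset E_1\supset\dots\supset E_r$, vectors $\xi_i\ne0$ and numbers $a_i$ with
$$\|\xi_i\cdot y-a_i\|\le2\varepsilon\qquad(y\in\Lambda_i+E_r,\ \ 1\le i\le r).$$
The volume of $E_i$ is a constant times $R^{d(1-1/d)^i}$. So all $r$ steps are allowed when $R$ is large, and $\operatorname{vol}E_r\to\infty$ as $R\to\infty$.

Choose $v$ with $\xi_i\cdot v\ne0$ for all $i$. Each set
$$\{t\in\mathbb R:\|t\,\xi_i\cdot v-a_i\|\le2\varepsilon\}$$
is periodic with density $4\varepsilon=1/(2r)$, so these $r$ sets do not cover $\mathbb R$. For $t$ outside all of them, $tv\notin\Lambda+E_r$. Since $E_r=-E_r$, the ellipsoid $tv+E_r$ misses $\Lambda$. ∎

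**Remark 2 (size of the holes).** *There is $c=c(\Lambda)>0$ such that, for large $T$, every ball of radius $T$ contains an ellipsoid of volume at least $cT^{d(1-1/d)^r}$ that misses $\Lambda$.*

Indeed, the proof of Lemma 1 bounds each $|\xi_i|$ below independently of $R$. For a small $\kappa=\kappa(d,r)>0$, a random unit vector $v$ satisfies $|\xi_i\cdot v|\ge\kappa|\xi_i|$ for all $i$ with positive probability. Fix such a $v$ and run the last step on the line $x+\mathbb Rv$, where $x$ is the centre of the given ball. The $r$ periods are at most a constant $P$, so the excluded values of $t\in[0,2P]$ have measure at most $3P/2$. Now take $R=T-2P$.

## 3. A sparse Danzer set: proof of Theorem B

Let $I=[0,1]^d$. An *$\varepsilon$-net* is a subset of $I$ that meets every convex subset of $I$ of volume at least $\varepsilon$. Let $\nu(\varepsilon)$ be the least size of an $\varepsilon$-net.

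We use a classical fact: every convex set $K\subset I$ of positive volume contains a simplex $S$ with
$$\operatorname{vol}S\ge\frac{\operatorname{vol}K}{4^d\,d!}.\tag{3}$$
To see this, take a simplex $S\subset K$ with at least half the supremal volume, and choose affine coordinates in which its vertices are $0,e_1,\dots,e_d$. Replacing $e_i$ by $x\in K$ multiplies the volume by $|x_i|$. Thus $K\subset[-2,2]^d$ in these coordinates, which gives (3).

**Lemma 3.** *For $0<\varepsilon\le\frac12$ we have $\nu(\varepsilon)=O(\varepsilon^{-1}\log\varepsilon^{-1})$.*

*Proof.* Put $a=\varepsilon/(2\cdot4^d\,d!)$. Given a finite set $P\subset I$, call a tuple in $I^{d+1}$ *bad* if its convex hull has volume at least $a$ and misses $P$. If $P$ consists of $m$ independent uniform points, each tuple is bad with probability at most $(1-a)^m\le e^{-am}$. By Fubini's theorem, we can fix $P$ so that the bad tuples have Lebesgue measure at most $e^{-am}$.

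Let $q$ be the probability that the convex hull of $d+1$ independent uniform points of a simplex has at least half the volume of that simplex. By affine invariance, $q$ depends only on $d$. It is positive, because the points may lie near the $d+1$ vertices.

Suppose $P$ misses a convex set of volume at least $\varepsilon$ in $I$. By (3), it misses a simplex $S\subset I$ of volume at least $2a$. At least a fraction $q$ of the tuples in $S^{d+1}$ are then bad, so
$$q(2a)^{d+1}\le e^{-am}.$$
This is false once $m>a^{-1}\log\bigl(q^{-1}(2a)^{-d-1}\bigr)$. For such $m$, the set $P$ is an $\varepsilon$-net. ∎

For $j\in\mathbb Z$ let $Q_j=[-2^{j-1},2^{j-1}]^d$, a cube of side $2^j$.

**Lemma 4.** *For each $j\ge0$, let $P_j\subset Q_j$ be a rescaled copy of a $2^{-(j+2)d}$-net. Then*
$$Y=\bigcup_{j\ge0}\,(P_j\setminus Q_{j-3})$$
*is a Danzer set, and $\#(Y\cap Q_J)\le\sum_{j=0}^{J+2}\#P_j$ for all $J\ge0$.*

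*Proof.* The bound holds because the terms with $j\ge J+3$ miss $Q_J$.

A convex set $K$ of volume $1$ is bounded. Let $j$ be least with $K\subset Q_j$; comparing volumes gives $j\ge0$. Pick $p\in K\setminus Q_{j-1}$. The convex set $K'=\frac34p+\frac14K$ lies in $K$ and has volume $4^{-d}$, so it meets $P_j$. Every point of $K'$ has sup norm greater than
$$\tfrac34\,2^{j-2}-\tfrac14\,2^{j-1}=2^{j-4}.$$
So $K'$ misses $Q_{j-3}$, and therefore meets $Y$. ∎

*Proof of Theorem B.* By Lemma 3 we can take $\#P_j=O((j+1)2^{jd})$ in Lemma 4. Then $\#(Y\cap Q_J)=O(J2^{Jd})$. Given a large $T$, choose $J$ with $2^{J-2}<T\le2^{J-1}$, so that $TB\subset Q_J$. ∎

## 4. The finite problem: proof of Theorem C

No regularity of $g$ is needed, because $\nu$ itself is regular.

**Lemma 5.**

*(a) $\nu(2^{-d}\varepsilon)\ge2^d\nu(\varepsilon)$.*

*(b) For each fixed $\lambda>0$, we have $\nu(\lambda\varepsilon)=O(\nu(\varepsilon))$ as $\varepsilon\to0$.*

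*Proof.* (a) Intersect a $2^{-d}\varepsilon$-net with each of the $2^d$ disjoint open subcubes of side $\frac12$. After rescaling, each piece is an $\varepsilon$-net, since a convex set has the same volume as its interior.

(b) Put $k=2d+2$ and cut $I$ into $k^d$ equal closed subcubes. A hyperplane is a graph over some coordinate hyperplane, with all partial slopes at most $1$ in absolute value. It therefore meets at most $d+1$ subcubes in each column, and so at most half of all the subcubes.

The same bound holds for every convex subset of $I$ of sufficiently small volume. Otherwise, some fixed family of more than half the subcubes would be met in full by each of a sequence of convex sets with volumes tending to $0$. Choose a point of each set in each of these subcubes, and pass to a convergent subsequence. The limit points span no simplex of positive volume, so they lie in a hyperplane. This is a contradiction.

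Thus, for small $\varepsilon$, a convex set of volume $\varepsilon$ in $I$ fills at least a fraction $2\varepsilon$ of some subcube. Placing a rescaled $2\varepsilon$-net in every subcube gives $\nu(\varepsilon)\le k^d\nu(2\varepsilon)$. Iteration and monotonicity give (b). ∎

*Proof of Theorem C.* We compare each statement with
$$\nu(T^{-d})=O(g(T)).\tag{$*$}$$

A simplex contains an ellipsoid with a fixed fraction of its volume, by affine invariance. An ellipsoid contains a box, aligned with its principal axes, with a fixed fraction of its volume. So by (3) there is $\gamma=\gamma(d)>0$ such that every convex set of volume $V>0$ in $I$ contains a box of volume $\gamma V$.

*Statement 2 is equivalent to $(*)$.* Clearly $(*)$ implies 2. Conversely, $N_\varepsilon$ is an $(\varepsilon/\gamma)$-net, and Lemma 5(b) gives $(*)$.

*Statement 1 implies $(*)$.* The ball $TB$ contains a cube of side $T/\sqrt d$. A Danzer set has at least $\nu(d^{d/2}T^{-d})$ points in this cube. Apply Lemma 5(b).

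*$(*)$ implies statement 3.* Every box of volume $\gamma\varepsilon$ in $I$ has all sides at least $s=\gamma\varepsilon\,d^{-(d-1)/2}$. A $2^{-d}\gamma\varepsilon$-net meets the concentric box with half the side lengths. Take a smallest such net, and move each point by less than $s/4$ to a rational point of $I$. The result meets every box of volume $\gamma\varepsilon$ in $I$. It is therefore a rational $\varepsilon$-net, of size $O(\nu(\varepsilon))$ by Lemma 5(b).

Using these nets in Lemma 4 gives a Danzer set $Y\subset\mathbb Q^d$. For $2^{J-2}<T\le2^{J-1}$, parts (a) and (b) of Lemma 5 give
$$\#(Y\cap TB)=O\Bigl(\sum_{j=2}^{J+4}\nu(2^{-jd})\Bigr)=O\bigl(\nu(2^{-(J+4)d})\bigr)=O\bigl(\nu(T^{-d})\bigr).$$

Finally, statement 3 trivially implies statement 1. ∎

## 5. Dense forests: proof of Theorem D

Let $F=\{-1,0,1\}^d$.

**Lemma 6.** *For every sufficiently large prime $\ell$, there is $H\subset(\mathbb Z/\ell\mathbb Z)^d$ such that every affine line meets both $H$ and the complement of $H+F$.*

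*Proof.* Put each point in $H$ independently with probability $\frac12$. A given line misses $H$ with probability $2^{-\ell}$. Since $\#(F-F)\le5^d$, we can greedily choose at least $\ell/5^d$ points $n$ on the line for which the sets $n-F$ are disjoint. These points lie outside $H+F$ independently, each with probability $2^{-3^d}$. There are at most $\ell^{2d}$ lines, so the probability of failure is at most
$$\ell^{2d}\Bigl(2^{-\ell}+(1-2^{-3^d})^{\ell/5^d}\Bigr),$$
which tends to $0$. ∎

*Proof of Theorem D(a).* Take distinct large primes $\ell_1,\ell_2,\dots$, and let $H_k\subset\mathbb Z^d$ be the preimage of a set given by Lemma 6 for $\ell_k$. Let $z_1,z_2,\dots$ be a dense sequence in $[0,1)^d$. Put
$$G_k=H_k\setminus\bigcup_{j<k}(H_j+F),\qquad Y=\bigcup_{k\ge1}(G_k+z_k).$$
Points of different sets $G_k$ are at least $2$ apart in the sup norm. Hence distinct points of $Y$ are at least $1$ apart.

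Given $\varepsilon>0$, choose $m$ so that every point of $[0,1)^d$ is within $\varepsilon$ of one of $z_1,\dots,z_m$. Put $N=\ell_1\cdots\ell_m$. By Minkowski's theorem there is $\tau$ such that, for every unit vector $v$, the cylinder
$$\{tv+w:\ |t|\le\tau,\ w\perp v,\ |w|\le\varepsilon/N\}$$
contains a nonzero integer vector $p=tv+w$. After dividing by a suitable nonzero integer, we may assume that $t\ge0$ and that the coordinates of $p$ have no common factor.

Given $x\in\mathbb R^d$, choose $n\in\mathbb Z^d$ and $k\le m$ with $|x-n-z_k|\le\varepsilon$. The vector $p$ is nonzero modulo every $\ell_j$, so $s\mapsto n+sp$ traces an affine line modulo $\ell_j$. By Lemma 6 and the Chinese remainder theorem, there is an integer $0\le s<N$ such that $n+sp$ lies in $H_k$ and outside $H_j+F$ for all $j<k$. Then $n+sp+z_k\in Y$, and
$$|(n+sp+z_k)-(x+stv)|\le\varepsilon+s|w|\le2\varepsilon.$$
Since $0\le st\le N\tau$, every segment of length $N\tau$ passes within $2\varepsilon$ of $Y$. ∎

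For part (b), recall the terminology of [SW]. An action is *completely uniquely ergodic* if there is a probability measure $\mu$ of full support that is the only invariant probability measure of each nontrivial one-parameter subgroup. From the definition of a cross-section $\mathcal S$ we need only three properties:

- $\mathcal S$ is $\sigma$-compact, being a continuous image of a Euclidean domain;
- $\mathcal S$ meets every orbit;
- $(u,s)\mapsto u.s$ is injective on $\rho B\times\mathcal S$ for some $\rho>0$.

*Proof of Theorem D(b).* If $u,u'\in\mathcal D$ and $|u-u'|\le\rho$, then $(u-u').(u'.x_0)=0.(u.x_0)$, and injectivity gives $u=u'$. So $\mathcal D$ is uniformly discrete.

Fix $\varepsilon>0$. Countably many translates of the $\sigma$-compact set $(\varepsilon B).\mathcal S$ cover $X$. By Baire's theorem, this set contains a nonempty open set $O$.

For every unit vector $v$ and every $x\in X$, the half-orbit $\{(tv).x:t\ge0\}$ is dense. Indeed, a weak-$*$ limit point of its time averages is an $\mathbb Rv$-invariant probability measure supported on its closure, and this measure must be $\mu$. Therefore the increasing open sets
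$$\{(x,v):\ (tv).x\in O\text{ for some }t\in[0,T]\},\qquad T>0,$$
cover the compact space $X\times\mathbb S^{d-1}$, and one of them is the whole space.

Fix the corresponding $T$. For any $u\in\mathbb R^d$ and any unit vector $v$, taking $x=u.x_0$ gives $t\in[0,T]$ with $(u+tv).x_0\in(\varepsilon B).\mathcal S$. This says that $u+tv$ is within $\varepsilon$ of $\mathcal D$. ∎
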